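\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Global Invertibility of Potential Vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic tenet of dynamical meteorology is that the potential vorticity and the surface
potential temperature determine the whole state of a balanced atmosphere.
We prove this invertibility principle for data of arbitrary size on a rotating plane.
We treat geostrophic balance without any symmetry, and gradient wind balance for circular
vortices, which are exact steady states of the compressible Euler equations.
For all smooth positive data there is exactly one solution, and it is statically stable.
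The wind in a vortex has an explicit bound that does not depend on the maximum of the
potential vorticity. We also construct solutions for discontinuous potential vorticity.
\end{abstract}

\maketitle

\section{Introduction}

The atmosphere is a rotating layer of gas that is stratified by gravity.
In the absence of heating and friction, each parcel of air retains its potential temperature
$\theta$ and its potential vorticity $P$.
The {\it invertibility principle} of Hoskins, McIntyre and Robertson \cite{HMR} asserts that,
in a balanced flow, the wind, pressure and temperature can all be recovered from $P$
on the surfaces of constant $\theta$, together with $\theta$ at the ground.
The recovery requires the solution of a nonlinear boundary value problem.
We show that it has one and only one solution, however large the data may be.

\bigskip
We take a dry ideal gas above flat ground, with constant gravity $g>0$ and Coriolis parameter $f>0$.
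The independent variables are the horizontal position $x\in\R^2$ and $\theta$. We write $r=|x|$.
The gas fills
\[
D=\{(x,\theta)\ |\ \Theta(x)<\theta<\theta_T\},
\]
where $\Theta$ is the given surface potential temperature.
The two components of $\partial D$ are called the {\it ground} and the {\it top}.
The pressure is $p=p(\Pi)=p_0(\Pi/c_p)^{1/\kappa}$, where $\Pi$ is the Exner function and
$p_0,c_p>0$, $0<\kappa<1$ are constants.
The unknown is the Montgomery potential $M=\theta\Pi+gz$, where $z$ is the height.
Hydrostatic balance says that $M_\theta=\Pi$. Hence the mass density in the variables $(x,\theta)$ is
\begin{equation}\label{sigma}
\sigma=-p_\theta/g=-k(M_\theta)M_{\theta\theta},\qquad k(\Pi)=p'(\Pi)/g .
\end{equation}
The absolute vorticity $\zeta$ is determined from $M$ by one of two balance conditions.

(G) {\it Geostrophic balance.} The wind is $f^{-1}\nabla^\perp M$, so that
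\begin{equation}\label{G}
\zeta=f+f^{-1}(M_{x_1x_1}+M_{x_2x_2}).
\end{equation}

(C) {\it Gradient wind balance for a circular vortex.} The functions $\Theta,P,M$ are radial in $x$.
The azimuthal wind $v$ satisfies $fv+v^2/r=M_r$, and $\zeta=f+(rv)_r/r$.
In terms of $\omega=f+2v/r$, this means
\begin{equation}\label{C}
\omega=\sqrt{f^2+4M_r/r},\qquad \zeta=\omega+\tfrac12 r\omega_r .
\end{equation}

The potential vorticity is $\zeta/\sigma$. The ground is at height zero and the top is held at
a constant pressure $p_T=p(\Pi_T)>0$. So the inversion problem is
\begin{gather}
\zeta=P\sigma\quad\text{in }D, \label{eq}\\
M=\theta M_\theta\quad\text{on the ground},\qquad M_\theta=\Pi_T\quad\text{on the top}. \label{bc}
\end{gather}

Let $C^j_b$ be the space of functions on $\overline D$ whose derivatives up to order $j$ are
continuous and bounded. We call $M$ {\it admissible} if $M\in C^2_b$ and $\inf M_\theta>0$
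and if, in case (C), $M$ is radial and $\inf(f^2+4M_r/r)>0$.
A {\it solution} is an admissible function that satisfies \eqref{eq} and \eqref{bc}.
No sign is imposed on $\sigma$.

We prove the following three theorems.

\begin{theorem}\label{thm1}
Let $\Theta$ and $P$ be any smooth positive data, as in \eqref{A1} and \eqref{A2}.
In each of the cases (G) and (C) there exists exactly one solution $M$. It has the following properties.

$\bullet$\ \ $M\in C^\infty_b$.

$\bullet$\ \ $\inf\sigma>0$ and $\inf\zeta>0$.

$\bullet$\ \ If the data agree with those of an atmosphere at rest for large $r$,
then $M$ tends exponentially to that resting state as $r\to\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\theta_-$ and $P_-$ be positive lower bounds for $\Theta$ and $P$, and put
\[
p^*=p(\Pi^*)=p_T+gf\,(\theta_T-\theta_-)/P_- .
\]
Then the solution satisfies $p_T\le p\le p^*$. In case (C) it also satisfies
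\begin{equation}\label{wind}
v^2\le 2\theta\,(\Pi^*-\Pi_T).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
Let $\Theta$ be as before, but let $P$ be merely measurable, with $0<P_-\le P\le P_+<\infty$.
In each of the cases (G) and (C) there exists a weak solution, in the sense of Section \ref{sec:rough},
with $\sigma\ge0$ and with the bounds of Theorem \ref{thm2}. In case (G) it is unique.
\end{theorem}

The inequality $\sigma>0$ is {\it static stability}.
Since $gz_\theta=\theta\sigma/k$, it says that $z$ increases with $\theta$.
It is an essential part of the result, because a solution with $\sigma<0$ somewhere would not
describe an atmosphere at all.
When $\sigma>0$ we may return to the variables $(x,z)$.
In case (C) we then have $\theta\,d\Pi+g\,dz=(fv+v^2/r)\,dr$, so the vortex is an exact steady
solution of the compressible Euler equations with gravity and Coriolis force.

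Theorem \ref{thm2} is a nonlinear effect. In the linearized theory the wind is proportional to
the anomaly of $P$. By \eqref{wind} the true wind stays bounded, no matter how strong or how wide
a positive anomaly is.

The standard {\it example} for Theorem \ref{thm3} is a depressed or raised tropopause,
across which $P$ jumps from one constant to a larger one \cite{HMR,Thorpe}.
We do not prove uniqueness for such discontinuous data in case (C).
Nor do we treat mountains, the sphere, or the nonlinear balance without symmetry that is used in \cite{DE}.

\bigskip
The idea of inversion goes back to Kleinschmidt \cite{Klein}.
Geostrophic inversion in isentropic coordinates was carried out numerically by Bleck \cite{Bleck}.
Circular vortices in gradient wind balance were computed by Thorpe \cite{Thorpe},
and they are the setting in which the principle is formulated in \cite[Section 3]{HMR}.
There it is observed that $v$ satisfies a nonlinear equation which is elliptic as long as $\omega P>0$.
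See \cite{Mc} for a later account.

In quasi-geostrophic theory the inversion is linear and classical.
Remond-Tiedrez, Smith and Stechmann \cite{RSS} solve a moist quasi-geostrophic version,
in which the nonlinearity comes from changes of phase.
At finite amplitude, the rigorous results that we know of use convexity and optimal transport.
They include those of Benamou and Brenier \cite{BB} on semigeostrophic flows,
of Cullen and Sedjro \cite{CS} on the axisymmetric vortices of Shutts, Booth and Norbury \cite{SBN},
and of Egan {\it et al.} \cite{EMBC} on zonal flows.
In those works the datum is a distribution of mass with respect to momentum and $\theta$.
The position of each parcel is unknown, and stability is built in by minimizing the energy.

Here $P$ is given as a function of position, as in \cite{HMR}.
For that problem we are not aware of any existence or uniqueness theorem with large data.
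Our method is to continue from an atmosphere at rest.
The continuation could fail if $\sigma$ were to vanish or if $\omega$ were to tend to zero or infinity.
The first is prevented by a linear equation for $M_{\theta\theta}$ together with a cancellation at the ground.
The second is prevented by \eqref{wind} far from the axis and by explicit barriers near it.
Carrying a sign along a branch by means of the maximum principle is a familiar device in
bifurcation theory \cite{HK}.

\bigskip
Section 2 lists the assumptions and derives the equations that we need.
Section 3 compares solutions with resting atmospheres and proves uniqueness.
In Section 4 we perform the continuation and identify the two ways in which it might stop.
They are ruled out in Sections 5 and 6, which completes the proofs of Theorems \ref{thm1} and \ref{thm2}.
Theorem \ref{thm3} is proved in Section 7.

\section{Setup and Basic Assumptions}

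Until Section \ref{sec:rough} we make the following {\it assumptions on the data}.
\begin{enumerate}[(I)]
\item The surface potential temperature satisfies
\begin{equation}\label{A1}
\Theta\in C^\infty_b(\R^2),\qquad 0<\theta_-\le\Theta,\qquad \sup\Theta<\theta_T .
\end{equation}
\item The potential vorticity satisfies
\begin{equation}\label{A2}
P\in C^\infty_b(\overline D),\qquad 0<P_-\le P .
\end{equation}
\end{enumerate}
In case (C) both are radial. We write $Q=1/P$.
The function $k$ is smooth, positive and increasing on $(0,\infty)$. We usually write $k$ for $k(M_\theta)$.

The two cases can be put in a common form. From \eqref{C} we get
\[
\omega\zeta=f^2+M_{rr}+3M_r/r .
\]
This identity defines $\zeta$ on the axis as well, where it gives $\zeta=\omega$.
So in case (C) we set $n=4$ and regard radial functions as functions of $x\in\R^4$,
much as in Ni's treatment of vortex rings \cite{Ni}.
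In case (G) we set $n=2$ and $\omega\equiv f$.
Unless stated otherwise, $\nabla,\dv,\Delta$ act on $x\in\R^n$. In both cases \eqref{eq} reads
\begin{equation}\label{lin}
f^2+\Delta M+aM_{\theta\theta}=0,\qquad a=\omega Pk .
\end{equation}
Recall that the H\"older norms $C^{j,\beta}_b$ of a radial function in different dimensions are
equivalent, and that $M\mapsto M_r/r$ is bounded from radial functions in $C^{j+2,\beta}_b$ to $C^{j,\beta}_b$.

Let $M$ be a solution of class $C^4$. Put $u=M_\theta$ and $Z=gz=M-\theta M_\theta$, so that
$Z_\theta=-\theta M_{\theta\theta}$. Differentiating \eqref{lin} in $\theta$, we obtain
\begin{align}
\Delta u+(au_\theta)_\theta&=0, & u&=\Pi_T\ \text{ on the top},\label{u}\\
\dv(\theta^{-2}\nabla Z)+(\theta^{-2}aZ_\theta)_\theta&=-f^2\theta^{-2}, & Z&=0\ \text{ on the ground}.\label{Z}
\end{align}

In case (C) we also need an equation for $\omega$, which is a form of the equation for $v$ in \cite{HMR}.
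By \eqref{C} we have $u_r=\frac12r\omega\omega_\theta$.
By \eqref{sigma} we have $\sigma_r=-(ku_r)_\theta$. Inserting $\sigma=Q\zeta$, we find
\begin{equation}\label{om}
\mathcal A\omega+(k\omega\omega_\theta)_\theta=0,
\end{equation}
where
\begin{equation}\label{Aop}
\mathcal A\omega=\frac2r\Big(Q\big(\omega+\tfrac12r\omega_r\big)\Big)_r=\dv(Q\nabla\omega)+\frac{2Q_r}{r}\,\omega .
\end{equation}
On the top $u_r=0$, so that
\begin{equation}\label{omtop}
\omega_\theta=0 .
\end{equation}
On the ground $0=Z_r+\Theta'Z_\theta=M_r-\theta u_r+\theta\Theta'Q\zeta/k$.
Multiplying by $2k/(\theta r)$, we get
\begin{equation}\label{omground}
k\omega\omega_\theta-Q\Theta'\omega_r=\frac{k}{2\theta}(\omega^2-f^2)+\frac{2Q\Theta'}{r}\,\omega .
\end{equation}
The left side is a multiple of the conormal derivative for \eqref{om}.

We use three standard facts about uniformly elliptic linear equations in $D$.
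See \cite[Sections 6.7, 8.9, 8.10]{GT} and \cite[Chapters 4, 5]{Lieb}.
The estimates are local, so by \eqref{A1} they hold uniformly in $x$.
\begin{enumerate}[(E1)]
\item (De Giorgi--Nash.) A bounded solution of an equation in divergence form, with bounded
coefficients and right side, satisfies a H\"older estimate in the interior.
The estimate extends to any component of $\partial D$ on which the solution is constant or has a
bounded conormal derivative. It does not depend on any smoothness of the coefficients.
\item If the coefficients, right side and conormal derivative of such an equation belong to
$C^{j,\beta}_b$, where $j\ge0$, then the solution belongs to $C^{j+1,\beta}_b$.
\item Let $w\in C^2_b$ solve an equation in nondivergence form with coefficients and right side in
$C^{j,\beta}_b$. If $w-\theta w_\theta$ on the ground and $w_\theta$ on the top belong to
$C^{j+1,\beta}_b$, then $w\in C^{j+2,\beta}_b$.
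\end{enumerate}
In (E2) and (E3) the norm of the solution is bounded in terms of its supremum and the norms of the data.

\section{Resting Solutions and Comparison}

If $\Theta\equiv\theta_0$ and $P=\overline P(\theta)$, there is a solution with no wind. It is given by
\begin{equation}\label{rest}
p(\overline\Pi(\theta))=p_T+gf\int_\theta^{\theta_T}\frac{ds}{\overline P(s)},\qquad
\overline M(\theta)=\theta_0\overline\Pi(\theta_0)+\int_{\theta_0}^\theta\overline\Pi(s)\,ds .
\end{equation}
We denote by $M^*$ the resting solution with $\theta_0=\theta_-$ and $\overline P\equiv P_-$.
Its surface pressure is $p^*$, and $\theta M^*_\theta\le M^*\le\theta\Pi^*$ for $\theta_-\le\theta\le\theta_T$.

\begin{lemma}\label{comp}
Let $M_1$ be a solution. Let $M_2$ be admissible, with $\zeta_2\le P\sigma_2$ in $D$,
$M_2\ge\theta M_{2,\theta}$ on the ground and $M_{2,\theta}=\Pi_T$ on the top.
Then $M_1\le M_2$. In particular, there is at most one solution.
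\end{lemma}

\begin{proof}
Let $w=M_1-M_2$ and $k_1=k(M_{1,\theta})$. Then
\begin{equation}\label{diff}
\sigma_1-\sigma_2=-k_1w_{\theta\theta}-bw_\theta,\qquad
\omega_1(\zeta_1-\zeta_2)=\Delta w-\zeta_2(\omega_1-\omega_2).
\end{equation}
Here $b$ is $M_{2,\theta\theta}$ times a difference quotient of $k$, so it is bounded.
Let $h(\theta)=A-e^{-\lambda\theta}$. Choosing first $\lambda$ and then $A$ large, we arrange that
\begin{equation}\label{h}
h'>0,\qquad h>\theta h',\qquad k_1h''+bh'\le-c<0 .
\end{equation}

Suppose that $\sup w>0$, and fix $\delta>0$ with $\sup(w-\delta h)>0$.
Let $\langle x\rangle=(1+r^2)^{1/2}$. For small $\ep>0$ the function
$W=w-\delta h-\ep\langle x\rangle$ attains a positive maximum.
The maximum is not on the top, where $W_\theta=-\delta h'<0$.
It is not on the ground, where
\[
\theta W_\theta\ge w-\delta\theta h'>w-\delta h>W .
\]
So it lies in $D$. There $w_\theta=\delta h'$ and $w_{\theta\theta}\le\delta h''$, whence
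$\sigma_1-\sigma_2\ge c\delta$.

At the same point we claim that $\zeta_1-\zeta_2\le C\ep$, with $C$ independent of $\ep$.
We have $\Delta w\le n\ep$, which settles case (G).
In case (C) we use $\omega_1^2-\omega_2^2=4w_r/r$.
Off the axis this equals $4\ep/\langle x\rangle$, and the claim follows from \eqref{diff}.
On the axis it equals $4w_{rr}\le4\ep$, and the claim follows because $\zeta_i=\omega_i$.
Thus $P_-c\delta\le P(\sigma_1-\sigma_2)\le\zeta_1-\zeta_2\le C\ep$, which is false for small $\ep$.
\end{proof}

\begin{lemma}\label{press}
Every solution with $\sigma\ge0$ satisfies $\Pi_T\le M_\theta\le M/\theta\le\Pi^*$.
\end{lemma}

\begin{proof}
Since $M_{\theta\theta}\le0$, the boundary conditions give $M_\theta\ge\Pi_T$ and $Z\ge0$.
The function $M^*$ has $\zeta=f$ and $\sigma=f/P_-$, so it may serve as $M_2$ in Lemma \ref{comp}.
Hence $M\le M^*\le\theta\Pi^*$.
\end{proof}

\begin{lemma}\label{decay}
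Let $M$ be a solution. Suppose that $\Theta=\theta_0$ and $P=\overline P(\theta)$ for $r\ge R_0>0$.
Then $|M-\overline M|\le Ce^{-\mu r}$ for $r\ge R_0$, with some $\mu>0$.
\end{lemma}

\begin{proof}
By \eqref{diff}, the difference $w=M-\overline M$ satisfies
\[
\Delta w+\beta\cdot\nabla w+\omega P(kw_{\theta\theta}+bw_\theta)=0
\]
for $r\ge R_0$, with $\beta$ and $b$ bounded. Moreover $w=\theta w_\theta$ on the ground and $w_\theta=0$ on the top.
Take $h$ as in \eqref{h}. For small $\mu$ the function $e^{-\mu r}h$ is a supersolution.
Choose $C$ so that $|w|\le Ce^{-\mu r}h$ at $r=R_0$.
As in Lemma \ref{comp}, the function $\pm w-Ce^{-\mu r}h-\delta h-\ep\langle x\rangle$ has no
positive maximum if $\ep$ is small compared with $\delta$. Now let $\ep\to0$ and then $\delta\to0$.
\end{proof}

\section{Local and Global Continuation}

We join the given data to those of $M^*$. For $0\le t\le1$ let $\Theta_t=\theta_-+t(\Theta-\theta_-)$,
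and let $D_t$ be the corresponding domain.
The variable $\eta=(\theta-\Theta_t)/(\theta_T-\Theta_t)$ identifies each $D_t$ with the slab $0<\eta<1$.
In the variables $(x,\eta)$ we put $P_t=P_-+t(P-P_-)$.
These data satisfy \eqref{A1} and \eqref{A2} uniformly in $t$, with the same $\theta_-$ and $P_-$.
We call the resulting problem {\it problem $t$}, and we omit the subscript when no confusion can arise.
A solution is called {\it stable} if it belongs to $C^\infty_b$ and $\inf\sigma>0$. We fix $0<\alpha<1$.

\begin{lemma}\label{reg}
Let $M\in C^{4,\alpha}_b$ be a solution of problem $t$ with $\sigma\ge0$ and $1/B\le\omega\le B$.
Then $M\in C^\infty_b$, and each derivative of $M$ has a bound that depends only on $B$ and the original data.
\end{lemma}

\begin{proof}
By Lemma \ref{press}, the functions $M,u,Z$ are bounded, while $k$ and $a$ lie between positive constants.
We apply (E1) to \eqref{u} and \eqref{Z}.
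It gives H\"older bounds for $u$ away from the ground and for $Z$ away from the top.
Fix $\theta_1$ with $\sup\Theta<\theta_1<\theta_T$.
On the level $\theta=\theta_1$ we have a H\"older bound for $M=Z+\theta_1u$.
From that level we integrate $M_\theta=u$ upward and $(M/\theta)_\theta=-Z/\theta^2$ downward,
with $Z$ extended by zero below the ground.
This gives a H\"older bound for $M$ on $\overline D$, and therefore also for $u=(M-Z)/\theta$.

In case (C), \eqref{om}--\eqref{omground} is a uniformly elliptic conormal problem for $\omega$
with bounded data. So (E1) gives a H\"older bound for $\omega$ as well.

Now suppose that $u$ and $\omega$ are bounded in $C^{j,\beta}_b$. Then so is $a$.
By (E3) and \eqref{lin}, $M$ is bounded in $C^{j+2,\beta}_b$, and hence $u$ is bounded in $C^{j+1,\beta}_b$.
In case (C), $\omega$ is bounded in $C^{j+1,\beta}_b$ by (E2). The lemma follows by induction.
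\end{proof}

For the next lemma we return to $x\in\R^2$ in both cases. Let
\[
\mathcal F(M,t)=\big(\zeta-P_t\sigma,\ (M-\theta M_\theta)|_{\rm ground},\ (M_\theta-\Pi_T)|_{\rm top}\big).
\]
In the variables $(x,\eta)$ this is a $C^1$ map of $t$ and of the admissible $M\in X=C^{4,\alpha}_b$
into $Y=C^{2,\alpha}_b\times C^{3,\alpha}_b\times C^{3,\alpha}_b$.
In case (C) both spaces consist of radial functions.

\begin{lemma}\label{iso}
At a stable solution, $\partial\mathcal F/\partial M:X\to Y$ is an isomorphism.
\end{lemma}

\begin{proof}
In case (C) the variation of $\omega$ in the direction $w$ is $2w_r/(r\omega)$,
so the variation of $\zeta$ is $r^{-1}(rw_r/\omega)_r$.
Thus in both cases, with the two-dimensional divergence,
\[
\frac{\partial\mathcal F}{\partial M}\,w=
\big(\dv(\omega^{-1}\nabla w)+P(kw_\theta)_\theta,\ (w-\theta w_\theta)|_{\rm ground},\ w_\theta|_{\rm top}\big).
\]
The coefficients belong to $C^\infty_b$. We consider this operator on all functions, radial or not.

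Choose $h$ as in \eqref{h}, with $k_1$ and $b$ replaced by $k$ and $\partial_\theta k$.
Let $K>0$ bound the three components on the right.
If $C$ is large and $\ep$ is small, then $\pm w-CKh-\ep\langle x\rangle$ has no positive maximum,
by the argument of Lemma \ref{comp}. Hence $\sup|w|\le C'K$. Together with (E3), this gives
\[
\|w\|_X\le C\,\|(\partial\mathcal F/\partial M)w\|_Y .
\]
The same estimate holds uniformly when we deform the differential operator linearly to
$\Delta+\partial_\theta^2$ and then deform $D_t$ to the flat slab $D_0$.
On $D_0$ the problem is solvable by separation of variables.
Indeed, the eigenvalues of $-\partial_\theta^2$ with our boundary conditions are positive,
so the Green function decays exponentially in $x$.
The linear method of continuity \cite[Theorem 5.2]{GT} now gives invertibility.
In case (C), uniqueness shows that radial data have radial solutions.
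\end{proof}

We can now give a first version of the existence theorem.

\begin{lemma}\label{alt}
At least one of the following statements holds.
\begin{enumerate}[(a)]
\item Problem $1$ has a stable solution.
\item Some problem $t$ has a solution in $C^\infty_b$ with $\inf\sigma=0$.
\item We are in case (C), and there are stable solutions of problems $t_j$ for which
$\sup(\omega_j+1/\omega_j)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of $t\in[0,1]$ for which problem $t$ has a stable solution.
It contains $0$, since $M^*$ is stable.
If $t\in S$, Lemma \ref{iso} and the implicit function theorem provide solutions in $X$ for nearby $t$.
They still satisfy $\inf\sigma>0$, and they belong to $C^\infty_b$ by Lemma \ref{reg}.
So $S$ is open in $[0,1]$.

If (a) fails, there are $t_j\in S$ that converge to some $t\notin S$.
If (c) also fails, Lemma \ref{reg} bounds all the derivatives of the corresponding solutions.
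A subsequence then converges, locally with all derivatives, to a solution of problem $t$ in
$C^\infty_b$ with $\sigma\ge0$. Since $t\notin S$, we have (b).
\end{proof}

\section{Eliminate vanishing $\sigma$}

We show here that alternative (b) is impossible.
Only the linear equation \eqref{lin} and the boundary conditions are used.

\begin{lemma}\label{pos}
If $M\in C^\infty_b$ is a solution with $\sigma\ge0$, then $\inf\sigma>0$.
\end{lemma}

\begin{proof}
Let $N=-M_{\theta\theta}=\sigma/k\ge0$, and suppose that $\inf N=0$.
We may assume that $N$ vanishes at a point of $\overline D$.
If it does not, we translate $M$, $a$ and $\Theta$ in $x\in\R^n$ along a minimizing sequence and pass to a limit.
The limit need not be radial, but it satisfies \eqref{lin} and \eqref{bc} with a smooth positive $a$.

Write \eqref{lin} as $f^2+\Delta M=aN$ and differentiate twice in $\theta$. This gives
\[
\Delta N+(aN)_{\theta\theta}=0 .
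\]
On the top $(aN)_\theta=\Delta M_\theta=0$, so $N_\theta=0$ at any zero of $N$ there.
By the strong maximum principle and Hopf's lemma, a zero of $N$ in $D$ or on the top forces $N\equiv0$.
The sign of the coefficient $a_{\theta\theta}$ does not matter, because the minimum value is zero.
So in any event $N$ vanishes at some point of the ground.

At that point $Z_\theta=\theta N$ attains its minimum value zero.
Its derivatives along the ground vanish and its upward derivative is nonnegative. That is,
\[
\nabla Z_\theta=-Z_{\theta\theta}\nabla\Theta,\qquad Z_{\theta\theta}\ge0 .
\]
We apply $\Delta$ to the identity $Z(x,\Theta(x))=0$. At our point we get
\[
0=\Delta Z+2\nabla\Theta\cdot\nabla Z_\theta+|\nabla\Theta|^2Z_{\theta\theta}+Z_\theta\Delta\Theta
=\Delta Z-|\nabla\Theta|^2Z_{\theta\theta}.
\]
But \eqref{Z} reduces there to $\Delta Z+aZ_{\theta\theta}=-f^2$. Therefore
\[
(a+|\nabla\Theta|^2)\,Z_{\theta\theta}=-f^2<0,
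\]
which contradicts $Z_{\theta\theta}\ge0$.
\end{proof}

\section{Eliminate degenerate $\omega$}

It remains to exclude alternative (c), so we are in case (C) throughout this section.
Our first step is to bound the wind.
The idea is that the absolute angular momentum
\[
m=rv+\tfrac12fr^2=\tfrac12r^2\omega
\]
increases outward on each level of $\theta$, because $m_r=r\zeta$.
However, a level may run into the ground. We therefore continue it underground as a massless layer,
a convention due to Lorenz \cite{Lorenz}, and check that the monotonicity survives.

\begin{lemma}\label{windlem}
Every stable solution satisfies \eqref{wind}.
\end{lemma}

\begin{proof}
Let $H=M/\theta$. Since $H_\theta=-Z/\theta^2$, we have $H_\theta=0$ and $H_{\theta\theta}\le0$ on the ground.
The surface value $\Pi_s(x)=H(x,\Theta(x))$ therefore satisfies $\nabla\Pi_s=\nabla H$ and
\[
\Delta\Pi_s=\Delta H+\nabla\Theta\cdot\nabla H_\theta=\Delta H-|\nabla\Theta|^2H_{\theta\theta}\ge\Delta H .
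\]
Hence $f^2+\Theta\Delta\Pi_s\ge f^2+\Delta M>0$.
It follows that $f^2+\theta\Delta\Pi_s>0$ whenever $0<\theta\le\Theta(x)$.

Now fix a level $\theta$ and define, for all $x\in\R^4$,
\[
\widetilde M(x)=\theta H\big(x,\max\{\theta,\Theta(x)\}\big).
\]
This function equals $M$ above the ground and $\theta\Pi_s$ below it.
Its gradient is $\theta\nabla H$, evaluated at the same point as $H$, and so is Lipschitz.
We have shown that $f^2+\Delta\widetilde M>0$ almost everywhere. Consequently
\[
\tfrac14f^2r^4+r^3\widetilde M_r
\]
is an increasing function of $r$ on all of $(0,\infty)$. Above the ground it equals $m^2$.

Let $(r,\theta)$ be a point of $\overline D$ with $r>0$, and let $m$ and $v$ be the values at that point.
For every $s>0$, whether larger or smaller than $r$, the monotonicity gives
\[
\widetilde M(s)-\widetilde M(r)\ge\int_r^s\Big(\frac{m^2}{\tau^3}-\frac{f^2\tau}{4}\Big)\,d\tau .
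\]
We choose $s=\sqrt{2m/f}$, which is the potential radius of \cite{SH}.
The integral then equals $\frac12(m/r-fr/2)^2=\frac12v^2$.
On the other hand, $\theta\Pi_T\le\widetilde M\le\theta\Pi^*$ by Lemma \ref{press}.
\end{proof}

This controls $\omega$ far from the axis. Our second step is to carry the control inward.

\begin{lemma}\label{ombound}
There is a constant $B$, independent of $t$, such that $1/B\le\omega\le B$ for every stable solution of problem $t$.
\end{lemma}

\begin{proof}
Let $V^2=2\theta_T(\Pi^*-\Pi_T)$ and $R=4V/f$. By Lemma \ref{windlem},
\begin{equation}\label{far}
f/2\le\omega\le3f/2\qquad\text{for }r\ge R .
\end{equation}
For $r\le R$ we use the positive functions
\[
\phi_\pm(r)=\int_0^1e^{\pm\lambda sr^2}\,ds,\qquad\text{for which}\quad
\phi_\pm+\tfrac12r\phi_\pm'=e^{\pm\lambda r^2}.
\]
By \eqref{Aop}, $\mathcal A\phi_\pm=2(Q_r/r\pm2\lambda Q)e^{\pm\lambda r^2}$.
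We fix $\lambda$, independent of $t$, so large that $\mathcal A\phi_-<0<\mathcal A\phi_+$.

Let $\omega/\phi_-$ attain its maximum $A>0$ over $\overline D\cap\{r\le R\}$ at a point with $r<R$.
Suppose that the point is not on the ground.
Then $\omega_\theta=0$ there; on the top this is \eqref{omtop}. Hence $\omega_{\theta\theta}\le0$.
Moreover $\omega-A\phi_-$ has the maximum value zero, so that $\mathcal A\omega\le A\,\mathcal A\phi_-<0$.
This contradicts \eqref{om}. Points of the axis need no special treatment, since we work in $\R^4$.
In the same way, the minimum of $\omega/\phi_+$ is attained only at $r=R$ or on the ground.

Consider such an extremum of $\omega/\phi$ on the ground with $r<R$, where $\phi=\phi_\mp$.
The derivative along the ground vanishes, so $\omega_r=\omega\phi'/\phi-\Theta'\omega_\theta$.
Thus \eqref{omground} becomes
\[
\frac{k}{2\theta}(\omega^2-f^2)=\big(k\omega+Q\Theta'^2\big)\,\omega_\theta
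-Q\Big(\frac{\Theta'\phi'}{\phi}+\frac{2\Theta'}{r}\Big)\omega .
\]
Recall that $k\ge k(\Pi_T)$ and that $\Theta'/r$ is bounded.
At the maximum we have $\omega_\theta\le0$, so $\omega^2-f^2\le C\omega$, which bounds $\omega$ from above.
At the minimum we have $\omega_\theta\ge0$, so $f^2-\omega^2\le C\omega$, which bounds $\omega$ away from zero.
In view of \eqref{far}, the maximum of $\omega/\phi_-$ is therefore bounded and the minimum of
$\omega/\phi_+$ is bounded away from zero, uniformly in $t$.
\end{proof}

{\it Proof of Theorems \ref{thm1} and \ref{thm2}.}
Lemmas \ref{pos} and \ref{ombound} exclude alternatives (b) and (c) of Lemma \ref{alt}.
So the original problem has a stable solution, and $\inf\zeta\ge P_-\inf\sigma>0$.
It is the only solution by Lemma \ref{comp}, and Lemma \ref{decay} gives its behavior at infinity.
The bounds of Theorem \ref{thm2} are Lemmas \ref{press} and \ref{windlem}. \qed

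\section{Discontinuous Potential Vorticity}\label{sec:rough}

We now keep \eqref{A1} but assume only that $P$ is measurable and $P_-\le P\le P_+$.
Weak solutions are defined as follows.

In case (G) we require that $M$ and $M_\theta$ be bounded and continuous on $\overline D$,
that $\inf M_\theta>0$, and that $M\in W^{2,2}_{\rm loc}(D)$.
The conditions \eqref{bc} must hold, and $\zeta=P\sigma\ge0$ almost everywhere.

In case (C) we require that $M$ be bounded, radial and locally Lipschitz for $r>0$,
with $M_\theta$ between positive constants.
The equation $fv+v^2/r=M_r$ must hold almost everywhere, with $v$ bounded and $m=rv+fr^2/2\ge0$.
The distribution $\sigma=-p_\theta/g$ must be a nonnegative function that is square integrable
on bounded subsets of $D\subset\R^3$, and $m_r=rP\sigma$ in the sense of distributions for $r>0$.
Then $M_\theta$ is continuous up to the ends of almost every vertical segment,
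and we require \eqref{bc} on almost every such segment.

Extend $P$ by $P_-$ outside $D$ and mollify it.
We obtain $P_j\in C^\infty_b$, radial in case (C), with $P_-\le P_j\le P_+$ and $P_j\to P$ almost everywhere.
Let $M_j$ be the corresponding solutions. They satisfy the bounds of Theorem \ref{thm2} uniformly in $j$.

\begin{lemma}\label{weak}
A subsequence of $M_j$ converges to a weak solution.
\end{lemma}

\begin{proof}
Consider case (G). The first paragraph of the proof of Lemma \ref{reg} used only upper and lower
bounds for $a$. So $M_j$ and $M_{j,\theta}$ are uniformly H\"older continuous on $\overline D$.
The local energy estimate for \eqref{u} bounds $M_{j,\theta\theta}$ in $L^2_{\rm loc}(D)$.
By \eqref{lin} the same is true of $\Delta M_j$, so $M_j$ is bounded in $W^{2,2}_{\rm loc}(D)$.
Along a subsequence the second derivatives converge weakly, while $P_jk(M_{j,\theta})$ converges
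boundedly almost everywhere. The limit is a weak solution.

In case (C) we no longer have uniform bounds for $\omega_j$, so we need a different estimate.
We omit the index $j$. Since $2mm_\theta=r^3u_r=r^3p_r/(gk)$, we have $m_\theta p_r\ge0$. Hence
\[
m_\theta p_r-m_rp_\theta\ge g\,rP\sigma^2 .
\]
The left side is a Jacobian. Let $D_R$ be the region $0<r<R$, $\Theta(r)<\theta<\theta_T$ in the
$(r,\theta)$ plane. By Green's theorem,
\[
gP_-\iint_{D_R}\sigma^2\,r\,dr\,d\theta\le\Big|\oint_{\partial D_R}m\,dp\,\Big| .
\]
On the axis $m=0$, and on the top $dp=0$. On the side $r=R$ the pressure is monotone and bounded.
By \eqref{wind} we have $m\le C_Rr$ in $D_R$.
On the ground $p=p(\Pi_s)$ and $|\Pi_s'|=|M_r|/\Theta\le C(1+1/r)$, again by \eqref{wind}.
So the boundary integral is bounded independently of $j$.
Along a subsequence, $\sigma_j$ therefore converges weakly in $L^2$ on bounded subsets of $D$.

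Away from the axis the $M_j$ are uniformly Lipschitz, so we may assume that they converge locally uniformly.
They are concave in $\theta$. Since $m_j$ increases with $r$, they are also locally uniformly semiconvex in $r$.
It follows that $M_{j,\theta}$ and $M_{j,r}$ converge almost everywhere, and so do $p_j$, $m_j$ and $v_j$.
Now we can pass to the limit in the relations
\[
m_r=rP\sigma,\qquad p=p_T+g\int_\theta^{\theta_T}\sigma\,d\theta',\qquad
M-\theta M_\theta=\int_\Theta^\theta\frac{\theta'\sigma}{k}\,d\theta' .
\]
The last two contain the boundary conditions.
\end{proof}

For uniqueness we cannot evaluate the equation at a maximum point.
Instead we use Aleksandrov's method of sliding affine functions \cite[Section 9.1]{GT}, in the variable
$\theta$ alone. For that purpose, second derivatives in $L^2$ are enough.

\begin{lemma}\label{weakuniq}
In case (G) there is at most one weak solution.
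\end{lemma}

\begin{proof}
Let $w=M_1-M_2$ be the difference of two of them. By \eqref{diff},
\[
\Delta w=-aw_{\theta\theta}+dw_\theta,\qquad 0<a_-\le a\le a_+,\qquad 0\le d\in L^2_{\rm loc}(D).
\]
The sign of $d$ comes from $k'>0$ and $M_{2,\theta\theta}\le0$.
Suppose that $\sup w>0$. Choose $\delta>0$ so small that the open set
$E=\{x\ |\ \max_\theta(w-2\delta\theta)>\delta\}$ is not empty. For $\delta\le s\le2\delta$ define
\[
F_s(x)=\max\Big\{\delta,\ \max_{\Theta(x)\le\theta\le\theta_T}\big(w(x,\theta)-s\theta\big)\Big\},
\qquad F=\int_\delta^{2\delta}F_s\,ds .
\]
We claim that $\Delta F\ge c\chi_E$ in the sense of distributions, with $c>0$.
This is a contradiction, because $F$ is bounded and a bounded subharmonic function on $\R^2$ is constant.

To prove the claim, let $x$ range over a fixed disc.
On the ground $\theta(w_\theta-s)=w-s\theta$, and on the top $w_\theta-s\le-\delta$.
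By continuity there is an $\ep>0$ with the following two properties.
For $\theta\le\Theta+2\ep$, the inequality $w-s\theta\ge\delta/2$ implies $w_\theta-s\ge\delta/(4\theta_T)$.
For $\theta\ge\theta_T-2\ep$, we have $w_\theta-s\le-\delta/2$.
So $F_s$ is unchanged if we maximize only over $\Theta+\ep\le\theta\le\theta_T-\ep$.

Let $w^j$ be mollifications of $w$ in that region, and define $F^j_s$ and $F^j$ by maximizing over it.
Then $w^j$, $w^j_\theta$ and $F^j$ converge uniformly, and
\[
e^j=\Delta w^j+aw^j_{\theta\theta}-dw^j_\theta\longrightarrow0\qquad\text{in }L^2 .
\]
For large $j$, every maximizer of $w^j-s\theta$ with value at least $\delta$ is an interior one.
Thus at each $x$ the function $F^j_s$ is touched from below either by the constant $\delta$ or by
$w^j(\cdot,\theta)-s\theta$, where $\theta$ is a maximizer. Hence $F^j_s$ is semiconvex.
Its distributional Laplacian is at least its pointwise Laplacian, which exists almost everywhere
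and is at least the Laplacian of the touching function.

Let $\Gamma(x)$ be the set of maximizers with value greater than $\delta$, as $s$ runs over $[\delta,2\delta]$.
On $\Gamma(x)$ we have $w^j_\theta=s>0$ and $w^j_{\theta\theta}\le0$.
For fixed $x$, the maximizer is unique for all but countably many $s$.
We integrate in $s$ and change variables by $s=w^j_\theta$. This yields
\begin{align*}
\Delta F^j&\ge\int_{\Gamma(x)}\Delta w^j\,|w^j_{\theta\theta}|\,d\theta
\ge\int_{\Gamma(x)}\big(a|w^j_{\theta\theta}|-|e^j|\big)\,|w^j_{\theta\theta}|\,d\theta\\
&\ge\frac{a_-}{2}\int_{\Gamma(x)}|w^j_{\theta\theta}|^2\,d\theta-\frac1{2a_-}\int|e^j|^2\,d\theta .
\end{align*}
If $x\in E$ and $j$ is large, then every $s\in[\delta,2\delta]$ occurs, so that
$\int_{\Gamma(x)}|w^j_{\theta\theta}|\,d\theta=\delta$.
By the Schwarz inequality, $\int_{\Gamma(x)}|w^j_{\theta\theta}|^2\,d\theta\ge\delta^2/\theta_T$.
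Letting $j\to\infty$ and using Fatou's lemma, we obtain the claim with $c=a_-\delta^2/(2\theta_T)$.
Hence $M_1\le M_2$, and by symmetry $M_1=M_2$.
\end{proof}

{\it Proof of Theorem \ref{thm3}.}
Existence is Lemma \ref{weak}, and the bounds of Theorem \ref{thm2} persist in the limit.
Uniqueness in case (G) is Lemma \ref{weakuniq}. \qed

\end{document}
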